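# A short proof of the Kane–Tao bound on partitioning clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kane and Tao proved that a finite family $X$ of sets contains at most $|X|^{3/p}$ triples $(A_1,A_2,A)$ with $A=A_1\uplus A_2$, where $p=\log_3(27/4)$ is best possible. The difficulty lies in an inequality in three real variables. We prove that inequality in a few lines, using one first derivative, the AM–GM inequality, and the fact that a concave function lies above its chords.

## 1. Introduction

Write $\uplus$ for disjoint union, with empty parts allowed, and put
$$\theta=\log_3\tfrac32\in(0,1),\qquad p=1+2\theta=\log_3\tfrac{27}{4}.$$

**Theorem (Kane–Tao [1, Theorem 1]).** *For every finite collection $X$ of sets,*
$$\bigl|\{(A_1,A_2,A)\in X^3: A=A_1\uplus A_2\}\bigr|\le |X|^{3/p}.$$
*The number $p$ cannot be replaced by any larger one.*

**Previous proofs.** Kane and Tao reduce the upper bound, by induction on dimension, to the Lemma below. They observe that its four equality cases seem to rule out a quick proof by convexity. Their proof of it consists of:

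- a local expansion near three corners of the cube $[0,1]^3$;
- a separate treatment of the faces;
- a change of variables and a classification of the interior critical points;
- the numerical solution of a transcendental equation, and a numerical check at the resulting point.

Ivanisvili [2] extended the theorem to any number of parts. An argument for this extension is sketched in [1, Remark 6]. It avoids numerical work by showing that the coordinates of a critical point take at most two values, counting the critical points of each type, and applying a second-derivative test. As I recall it, the proof in [2] also rests on a detailed analysis of critical points. These are the simplest proofs I know of. I had no access to the literature other than [1], so I cannot rule out later simplifications.

**What is new.** The contribution is the proof of the Lemma. We use the same first-order condition as Kane and Tao, but we never solve it or count its solutions. That condition, which also holds on the boundary, expresses the maximum of a three-term sum through any one nonzero term. It is therefore enough to estimate the *largest* term, and this takes one line. All four steps listed above disappear.

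The induction and the example showing sharpness are those of [1]. They are given in full, so the proof is self-contained.

## 2. The proof

**Lemma.** *For $a,b,c\in[0,1]$, let*
$$T_1=\bigl(a(1-b)(1-c)\bigr)^{1/p},\quad T_2=\bigl((1-a)b(1-c)\bigr)^{1/p},\quad T_3=\bigl((1-a)(1-b)c\bigr)^{1/p}.$$
*Then $S:=T_1+T_2+T_3\le 1$.*

*Proof.* We may assume that $(a,b,c)$ maximizes the continuous function $S$ on $[0,1]^3$, so that $S>0$. Then $T_1=aS$. This is immediate if $a$ is $0$ or $1$, and otherwise it follows from
$$0=p\,\frac{\partial S}{\partial a}=\frac{T_1}{a}-\frac{S-T_1}{1-a}.$$
Likewise $T_2=bS$ and $T_3=cS$. Adding gives $a+b+c=1$, so by symmetry we may assume $a\ge\frac13$.

The concave function $t^\theta$ equals $\frac{1+t}{2}$ at $t=\frac13$ and at $t=1$, so $\frac{1+a}{2}\le a^\theta$. Since $(1-b)+(1-c)=1+a$, the AM–GM inequality gives
$$(aS)^p=a(1-b)(1-c)\le a\Bigl(\frac{1+a}{2}\Bigr)^2\le a^{1+2\theta}=a^p.$$
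Hence $S\le1$. ∎

**Proof of the upper bound.** For families $F,G,H$ of subsets of a finite set $\Omega$, let $N(F,G,H)$ count the triples $(A,B,C)\in F\times G\times H$ with $A\uplus B\uplus C=\Omega$. We show by induction on $|\Omega|$ that
$$N(F,G,H)\le\bigl(|F||G||H|\bigr)^{1/p}.\tag{1}$$

We may assume that the three families are nonempty. If $\Omega=\emptyset$, both sides equal $1$. Otherwise fix $v\in\Omega$, and split $F$ into two families on the ground set $\Omega\setminus\{v\}$:
$$F_0=\{A: A\in F,\ v\notin A\},\qquad F_1=\{A\setminus\{v\}: A\in F,\ v\in A\}.$$
Split $G$ and $H$ in the same way, and put $a=|F_1|/|F|$, $b=|G_1|/|G|$, $c=|H_1|/|H|$. The point $v$ lies in exactly one part of each partition. By the induction hypothesis,
$$
\begin{aligned}
N(F,G,H)&=N(F_1,G_0,H_0)+N(F_0,G_1,H_0)+N(F_0,G_0,H_1)\\
&\le (T_1+T_2+T_3)\bigl(|F||G||H|\bigr)^{1/p}.
\end{aligned}
$$
The Lemma now gives (1).

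Given $X$, we may assume that $\Omega=\bigcup_{A\in X}A$ is finite, because keeping just one point from each nonempty cell of the Venn diagram of $X$ changes neither side of the theorem. Apply (1) with $F=G=X$ and $H=\{\Omega\setminus A:A\in X\}$. The upper bound follows, since $A=A_1\uplus A_2$ holds exactly when $A_1\uplus A_2\uplus(\Omega\setminus A)=\Omega$. ∎

**Proof of sharpness.** Let $X$ consist of all subsets of $\{1,\dots,3m\}$ of size $m$ or $2m$. By Stirling's formula, as $m\to\infty$,
$$|X|=2\binom{3m}{m}=(27/4)^{m+o(m)},$$
while the number of triples with $A=A_1\uplus A_2$ is
$$\frac{(3m)!}{(m!)^3}=27^{m+o(m)}=|X|^{3/p+o(1)}.$$
For any $p'>p$, this exceeds $|X|^{3/p'}$ when $m$ is large. ∎

This completes the proof of the Theorem.

## 3. Weights and more parts

This section is not needed for the Theorem. It shows that the same argument proves the convolution inequality [1, Theorem 2], which is the case $k=3$ below, as well as Ivanisvili's extension of it.

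**Proposition.** *Let $k\ge2$ and $q=\log_k\bigl(k^k/(k-1)^{k-1}\bigr)$. For real functions $f_1,\dots,f_k$ on the subsets of a finite set $\Omega$,*
$$\sum_{A_1\uplus\dots\uplus A_k=\Omega}\ \prod_{i=1}^k|f_i(A_i)|\le\prod_{i=1}^k\|f_i\|_q,\qquad\text{where }\ \|f\|_q^q=\sum_{A\subseteq\Omega}|f(A)|^q.$$

*Proof.* We may assume that no $f_i$ vanishes identically. The case $\Omega=\emptyset$ is trivial. Otherwise fix $v\in\Omega$ and put $a_i=\|f_i\|_q^{-q}\sum_{A\ni v}|f_i(A)|^q$. Split the sum according to which part contains $v$, and apply induction on $|\Omega|$. It remains to show that on $[0,1]^k$,
$$S:=\sum_{i=1}^kT_i\le1,\qquad\text{where }\ T_i=\Bigl(a_i\prod_{j\ne i}(1-a_j)\Bigr)^{1/q}.$$

At a maximum of $S$ we have $T_i=a_iS$ for every $i$, exactly as in the Lemma. Thus $\sum_i a_i=1$, and we may assume $a_1\ge1/k$.

Put $\eta=\log_k\frac{k}{k-1}\in(0,1]$, so that $q=1+(k-1)\eta$. The concave function $t^\eta$ equals $\frac{k-2+t}{k-1}$ at $t=1/k$ and at $t=1$. Together with AM–GM, this gives
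$$(a_1S)^q=a_1\prod_{j\ne1}(1-a_j)\le a_1\Bigl(\frac{k-2+a_1}{k-1}\Bigr)^{k-1}\le a_1^{1+(k-1)\eta}=a_1^q.$$
Hence $S\le1$. ∎

## References

[1] D. Kane and T. Tao, *A bound on partitioning clusters*, Electron. J. Combin. 24(2) (2017); arXiv:1702.00912.

[2] P. Ivanisvili, *Convolution estimates and number of disjoint partitions*, Electron. J. Combin. 24(2) (2017). Cited from memory, for credit only.
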